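\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[text={6.3in,8.8in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\LH}{\mathit{LH}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\bo}{\bar{o}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Orientations and the Rasmussen invariant in $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Willis defined Lee homology and an $s$-invariant for links in $\RP^3$, and proved that $s$ bounds the Euler characteristic of cobordisms in $I\times\RP^3$. We give a short, self-contained proof of these results. We rewrite their complex in a basis of oriented resolutions, where the differential is given by a single rule. The Lee generators are then basis vectors, and no computation is needed to follow them through Reidemeister moves.
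\end{abstract}

\maketitle

\section{Introduction}

In \cite{MW}, Manolescu and Willis carried Lee's deformation \cite{Lee} of Khovanov homology \cite{Kh}, and with it Rasmussen's $s$-invariant \cite{Ras}, over to links in $\RP^3$. The undeformed theory is due to Asaeda, Przytycki and Sikora \cite{APS} modulo $2$, and to Manturov \cite{Man} and Gabrov\v{s}ek \cite{Gab} over $\Z$. What makes $\RP^3$ harder than $S^3$ is that, for a diagram in $\RP^2$, changing the resolution of a crossing may leave the number of circles unchanged. Such an edge of the cube is given the zero map, and the remaining edges then need delicate signs.

The purpose of this paper is to give a simpler proof of the two main results of \cite{MW}. Coefficients are rational throughout, and the links in the statements are nonempty. The first result describes the Lee homology.

\begin{theorem}[{\cite[Theorem 1.1]{MW}}]\label{thm:Lee}
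The Lee homology $\LH^*(L)$, with its quantum filtration, is an invariant of the oriented link $L\subset\RP^3$. It has a basis of classes $[\s_o]$ indexed by the orientations $o$ of the underlying link.
\end{theorem}

Write $\q$ for the filtration level, $o$ for the given orientation of $L$, and $\bo$ for its reverse. The $s$-invariant is
\begin{equation}\label{eq:s}
s(L)=\tfrac12\bigl(\q([\s_o+\s_{\bo}])+\q([\s_o-\s_{\bo}])\bigr).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{MW}}]\label{thm:main}
The number $s(L)$ is an invariant of oriented links in $\RP^3$. If $\Sigma\subset I\times\RP^3$ is a smooth oriented cobordism from $L_0$ to $L_1$, each component of which meets $L_0$, then
\[ s(L_1)-s(L_0)\geq\chi(\Sigma). \]
\end{theorem}

The proof in \cite{MW} orients and orders the circles of every resolution, and fixes the signs by three rules. The identity $d^2=0$ is checked on the two-crossing diagrams in $\RP^2$, and the homology is found by induction on crossings and components. The generators are then followed through the Reidemeister moves and saddles with the help of auxiliary ``dividing circles'', in a case analysis that reduces to Rasmussen's calculations.

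Other treatments have appeared since. Kauffman, Mishra and Narayanan \cite{KMN} pass to virtual links, where they can appeal to the theory of Dye, Kaestner and Kauffman \cite{DKK}. Du \cite{Du} extends the theorems to connected sums of $I$-bundles, again with a case check for $d^2=0$ and with auxiliary choices for each move. Ren and Yang \cite{RY} use Bar-Natan's cobordism category, which covers homologically essential links; they point out that the signed theory for null-homologous links does not seem to follow readily from it.

Our approach is to label each circle by an \emph{orientation}, rather than by an element of a Frobenius algebra. This has three effects.
\begin{itemize}
\item One rule describes merges, splits and the zero maps, signs included. The identity $d^2=0$ becomes a three-line table in which the surface plays no role.
\item The complex splits according to the directions induced on the edges of the diagram. Every summand is acyclic or is spanned by one Lee generator.
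\item The Reidemeister isomorphisms respect the directions of the edges outside the move, so they preserve the Lee generators automatically.
\end{itemize}
The argument does not distinguish between the two homology classes of links. We take only definitions from \cite{MW}, and we assume no theorem about Khovanov or Lee homology.

Several of the ingredients are known. Ordering the circles up to sign, and letting a reversal of orientation act by $X\mapsto -X$, are Manturov's ideas \cite{Man}. Our markings of crossings resemble the arrows of odd Khovanov homology \cite{ORS}. The splitting is a version of the edge-coloring proof of Lee's theorem by Wehrli \cite{Weh} and Bar-Natan and Morrison \cite{BM}, which was adapted to virtual links in \cite{Tub,DKK}; using such a splitting to recognize generators is folklore. The cancellations in Section~\ref{sec:s} follow Khovanov \cite{Kh} and Bar-Natan \cite{BN}. The argument modulo $4$ in Lemma~\ref{lem:s} and the count of orientations in Section~\ref{sec:cob} come from Rasmussen \cite{Ras} and Beliakova and Wehrli \cite{BW}. Our contribution is the form of the sign rule in Section~\ref{sec:complex}, and the short route to the theorems that it allows.

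\medskip

\textbf{Organization of the paper.} Section~\ref{sec:complex} constructs the complex and identifies it with that of \cite{MW}. Section~\ref{sec:Lee} computes its homology. Section~\ref{sec:s} proves invariance, which completes Theorem~\ref{thm:Lee}, and Section~\ref{sec:cob} proves the inequality of Theorem~\ref{thm:main}.

\section{The Lee complex}\label{sec:complex}

The complement of a point in $\RP^3$ is a line bundle over $\RP^2$, so links have diagrams in $\RP^2$. Over an oriented disk, the orientation of $\RP^3$ tells us which strand is on top. Reversing the orientation of the disk reflects the picture and also exchanges top and bottom. Hence the sign of a crossing and its $0$- and $1$-resolutions are well defined. As usual, the oriented resolution of a positive crossing is its $0$-resolution.

We need two standard facts from general position. First, diagrams of isotopic links are related by isotopies of $\RP^2$ and by the three Reidemeister moves, performed in disks \cite{Dro}. (The two further moves in \cite{Dro} are isotopies of $\RP^2$.) Second, a generic cobordism misses $I\times\{\mathrm{pt}\}$, and so it is a composition of \emph{elementary cobordisms}: the moves just listed, births and deaths of small circles, and saddles.

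\subsection{Curves and saddles}

A \emph{curve} is a closed $1$-manifold $\Gamma\subset\RP^2$. Let $O(\Gamma)$ be its set of orientations, and let $\det\Gamma$ be the top exterior power of the vector space having the circles of $\Gamma$ as a basis. Set
\[ V(\Gamma)=\{\text{functions } O(\Gamma)\to\Q\}\otimes\det\Gamma. \]
We write $\delta_\omega$ for the indicator function of $\omega\in O(\Gamma)$.

A \emph{saddle} from $\Gamma$ to $\Gamma'$ takes place in a disk meeting $\Gamma$ in two arcs, and reconnects their four ends in the other planar way. A \emph{marking} of the saddle is a choice of one of the two arcs of $\Gamma$. An orientation $\omega$ of $\Gamma$ is \emph{compatible} with the saddle if the four ends point alternately in and out. This holds exactly when $\omega$ agrees outside the disk with an orientation of $\Gamma'$, which we also call $\omega$.

Given a compatible $\omega$, let $p$ be the incoming end of the marked arc, and $p'$ the other incoming end. The saddle exchanges the exits that follow $p$ and $p'$. So in one of $\Gamma,\Gamma'$ these points lie on different circles $A\ni p$ and $A'\ni p'$, and in the other they lie on a single circle $A''$. We identify $\det\Gamma$ with $\det\Gamma'$ by the rule
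\begin{equation}\label{eq:rule}
A\wedge A'\wedge R\ \longleftrightarrow\ A''\wedge R,
\end{equation}
where $R$ is a wedge of the remaining circles.

\begin{definition}
The \emph{saddle map} $\sigma\colon V(\Gamma)\to V(\Gamma')$ sends $\delta_\omega\otimes g$ to $\delta_\omega\otimes g'$ if $\omega$ is compatible, where $g'$ corresponds to $g$ under \eqref{eq:rule}. It sends $\delta_\omega\otimes g$ to zero otherwise.
\end{definition}

Changing the marking exchanges $p$ and $p'$, and so replaces $\sigma$ by $-\sigma$.

\begin{lemma}\label{lem:anti}
The maps $\sigma,\tau$ of two marked saddles in disjoint disks anticommute.
\end{lemma}

\begin{proof}
Both composites kill $\delta_\omega\otimes g$ unless $\omega$ is compatible with both saddles, so fix such an $\omega$. We have a square of four determinant lines, whose sides are the identifications \eqref{eq:rule}. We must show that going once around it is multiplication by $-1$. This can be tested at any corner, and we choose one with the most circles. There both saddles are merges.

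Call the points $p,p'$ of the first saddle $1,2$, and those of the second $3,4$. Denote a circle by the cyclic word in which it visits these points. Omit wedge signs, as well as the circles that visit none of the points. Rule \eqref{eq:rule} for $\sigma$ then reads
\[ (1\,U)(2\,W)R\ \longleftrightarrow\ (1\,W\,2\,U)R \]
for words $U$ and $W$, and the rule for $\tau$ is the same with $3,4$ in place of $1,2$. Exchanging $1$ with $2$, or $3$ with $4$, negates both composites. Up to these exchanges there are three cases:
\[
\begin{array}{c|cc|cc}
g&\sigma g&\tau\sigma g&\tau g&\sigma\tau g\\ \hline
(1)(2)(3)(4)&(12)(3)(4)&(34)(12)&(34)(1)(2)&(12)(34)\\
(1)(23)(4)&(132)(4)&(1342)&(342)(1)&-(1342)\\
(13)(24)&(1423)&(23)(14)&(1324)&(14)(23)
\end{array}
\]
In every row $\sigma\tau g=-\tau\sigma g$.
\end{proof}

Next we grade $V(\Gamma)$. Suppose that $\Gamma$ has $r$ circles, and choose a reference orientation. For each circle $A$, let $x_A\colon O(\Gamma)\to\{\pm1\}$ record whether an orientation agrees with the reference on $A$. The monomials $\prod_{A\in S}x_A$ form a basis of the functions on $O(\Gamma)$, and we give such a monomial the degree $r-2|S|$. Another reference only changes the signs of some $x_A$, so the grading is canonical.

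\begin{lemma}\label{lem:formula}
If a saddle preserves the number of circles, then $\sigma=0$. Otherwise, choose a compatible reference orientation, and use it to identify $\det\Gamma$ with $\det\Gamma'$. Then $\sigma$ is linear over the variables of the other circles, and is given by
\[ f(x_A,x_{A'})\mapsto f(x_{A''},x_{A''})\ \text{ for a merge},\qquad
f(x_{A''})\mapsto \tfrac12(x_A+x_{A'})f(x_A)\ \text{ for a split}. \]
In particular, $\sigma$ is a sum of homogeneous maps of degrees $-1$ and $3$.
\end{lemma}

\begin{proof}
A compatible orientation exists exactly when the number of circles changes. In that case, the compatible orientations are those that agree near the saddle with the reference or with its reverse. Reversal moves $p$ to the other end of the marked arc. The two ends lie on the same arc of $\Gamma$, but on different arcs of $\Gamma'$. So reversal preserves \eqref{eq:rule} for a merge and negates it for a split.

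Thus a merge restricts $f$ to the set $x_A=x_{A'}$. A split produces the function that equals $\pm f$ where $x_A=x_{A'}=\pm1$, and vanishes elsewhere. These are the stated formulas, and the degrees follow using $x_A^2=1$.
\end{proof}

\subsection{The complex of a diagram}

Let $D$ be an oriented diagram with $n_+$ positive and $n_-$ negative crossings. At each crossing $c$, mark one arc of the $0$-resolution. For $v\in\{0,1\}^{n_++n_-}$, let $D_v$ be the corresponding resolution and $|v|=\sum_c v_c$. Define
\[ C(D)=\bigoplus_v V(D_v),\qquad d=\sum_c d_c, \]
where $d_c$ is the saddle map at $c$ on the summands with $v_c=0$, and is zero on the others. Lemma~\ref{lem:anti} gives $d^2=0$. Changing the marking at $c$ negates $d_c$, which is undone by multiplying each $V(D_v)$ by $(-1)^{v_c}$. We may therefore choose the markings as we please.

We place $V(D_v)$ in homological degree $|v|-n_-$, and define its \emph{quantum grading} by adding $|v|+n_+-2n_-$ to the degree above. By Lemma~\ref{lem:formula}, each component of $d$ raises the quantum grading by $0$ or $4$. The elements of quantum grading at least $j$ thus span a subcomplex $F_j$. For a class $z$ in $\LH^*(D)=H^*(C(D))$, let $\q(z)$ be the largest $j$ such that $z$ has a representative in $F_j$, with $\q(0)=\infty$.

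Every orientation $o$ of the underlying link orients its own oriented resolution $D_o$. The \emph{Lee generator} is
\[ \s_o=\delta_o\otimes g\in V(D_o), \]
where $g$ is the wedge of the circles in some order. We use the same order for $o$ and $\bo$.

\begin{proposition}\label{prop:same}
The complex $C(D)$ is isomorphic to the Lee complex of \cite{MW}, preserving both gradings. Under the isomorphism, their generators for $o$ and $\bo$ become $\lambda\s_o$ and $\lambda\s_{\bo}$ for some $\lambda\neq0$. In particular, \eqref{eq:s} is their $s$-invariant.
\end{proposition}

\begin{proof}
We recall the definition in \cite[Section 2]{MW}. One chooses compass directions at each crossing, and orients and orders the circles of each resolution. Each circle, essential or not, carries a copy of $\Q[X]/(X^2-1)$, and the gradings are the ones above with $X$ in place of $x_A$. An edge map is zero if the number of circles is unchanged. Otherwise it is the multiplication $m$ or the comultiplication $\Delta(f)=(X\otimes1+1\otimes X)(f\otimes1)$, subject to sign rules which say the following.
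\begin{itemize}
\item Rules (O) and (C): reversing a circle replaces its $X$ by $-X$. No sign arises when the distant circles keep their orientations and the nearby arcs enter at the northwest and southeast corners.
\item Rule (P): reordering the circles costs the sign of the permutation. No sign arises when the circle through the northwest corner comes first and the distant circles come last, in the same order on both sides.
\end{itemize}
The generator for $o$ labels a circle of $D_o$ by $1+X$ if $o$ agrees with its chosen orientation, and by $1-X$ if not.

Mark the arcs through the northwest corners. Send the $X$ of a circle $A$ to $x_A$, using the chosen orientations as references, and tensor with the wedge of the circles in the chosen order. In the situation where no sign arises, $p$ is the northwest corner. So Lemma~\ref{lem:formula} identifies our edge maps with $0$, $m$ and $\frac12\Delta$, with exactly the signs above. To remove the factor $\frac12$, multiply the identification at $v$ by $2^{-\lfloor(|v|+r)/2\rfloor}$, where $r$ counts the circles of $D_v$. This works because $|v|+r$ is unchanged by a merge and increases by $2$ under a split. Finally, the product of the labels $1\pm x_A$ is $2^r\delta_o$.
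\end{proof}

\section{Lee generators and Lee homology}\label{sec:Lee}

View $D$ as a $4$-valent graph, counting a circle without crossings as an edge. An orientation of a resolution amounts to a choice of directions $\omega$ on the edges of $D$ that fit together at the resolved crossings. Saddle maps do not change these directions. We therefore have a splitting of (unfiltered) complexes
\[ C(D)=\bigoplus_\omega C_\omega, \]
where $C_\omega$ has one line for each resolution that $\omega$ orients.

\begin{proposition}\label{prop:Lee}
If $\omega$ is an orientation of the link, then $C_\omega$ is the line spanned by $\s_\omega$. Otherwise $C_\omega$ is acyclic. Hence the classes $[\s_o]$ form a basis of $\LH^*(D)$.
\end{proposition}

\begin{proof}
If $C_\omega\neq0$, each crossing has two incoming and two outgoing ends. Suppose that they alternate at some crossing $c$. Then $\omega$ fits both resolutions of $c$, and $d_c$ maps the part of $C_\omega$ with $v_c=0$ isomorphically onto the part with $v_c=1$. So $C_\omega$ is acyclic.

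The remaining possibility is that the two incoming ends are adjacent at every crossing. This says precisely that $\omega$ orients the link, and then the only resolution it fits is $D_\omega$.
\end{proof}

\section{The $s$-invariant}\label{sec:s}

\subsection{The invariant of a diagram}

Define $s(D)$ by formula \eqref{eq:s}.

\begin{lemma}\label{lem:s}
For a nonempty diagram $D$ with orientation $o$, we have $s(D)=\q([\s_o])+1$.
\end{lemma}

\begin{proof}
The filtered complex $C(D)$ is a direct sum of four subcomplexes, according to the quantum grading modulo $4$. Put $z_\pm=\s_o\pm\s_{\bo}$. Under reversal of all circles, the function $\delta_o+\delta_{\bo}$ is even and $\delta_o-\delta_{\bo}$ is odd. So $z_+$ and $z_-$ lie in summands whose gradings differ by $2$. It follows that $\q([z_+])-\q([z_-])\equiv2\pmod 4$, and that $\q([\s_o])$ is the smaller of these two levels.

Fix an edge of $D$, and act on $C_\omega$ by $+1$ or $-1$ according to whether $\omega$ agrees with $o$ on that edge. This is a chain map exchanging $z_+$ and $z_-$. On each $V(D_v)$ it is multiplication by some $\pm x_A$, so it lowers the filtration by at most $2$. The two levels therefore differ by exactly $2$.
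\end{proof}

\subsection{Small circles}

Let $Z$ be a circle bounding a disk disjoint from the curve $\Gamma$, with a reference orientation. Define $\iota\colon V(\Gamma)\to V(\Gamma\sqcup Z)$ and $\epsilon\colon V(\Gamma\sqcup Z)\to V(\Gamma)$ by
\[ \iota(f\otimes g)=f\otimes(Z\wedge g),\qquad
\epsilon\bigl((f_0+f_1x_Z)\otimes(Z\wedge g)\bigr)=f_1\otimes g, \]
where $f,f_0,f_1$ do not involve $x_Z$. Both maps have degree $1$. Also $\iota$ is injective, $\epsilon$ is surjective, and $\ker\epsilon=\operatorname{im}\iota$. Since \eqref{eq:rule} trades two circles for one, both anticommute with saddle maps away from $Z$. By Lemma~\ref{lem:formula},
\begin{equation}\label{eq:cancel}
\begin{aligned}
\sigma\iota&=\id&&\text{if $\sigma$ merges $Z$ into $\Gamma$ and is marked on $Z$,}\\
\epsilon\sigma&=\pm\tfrac12\id&&\text{if $\sigma$ splits $Z$ off from $\Gamma$.}
\end{aligned}
\end{equation}
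Maps that anticommute with differentials induce maps on homology, and we treat them as chain maps from now on.

\subsection{Reidemeister moves}

Isotopic diagrams in $\RP^2$ have isomorphic complexes, with the same Lee generators. It remains to consider the three local moves.

\begin{proposition}\label{prop:R}
If oriented diagrams $D$ and $D'$ differ by a Reidemeister move, there is a graded isomorphism $\LH^*(D)\cong\LH^*(D')$ that preserves $\q$. For every orientation $o$ of the link, it takes $[\s_o]$ to a nonzero multiple of $[\s_o]$.
\end{proposition}

\begin{proof}
Call a filtered complex \emph{negligible} if each $F_j$ is acyclic. An example is the cone of an isomorphism that preserves the quantum grading. Let $K\subset C$ be a subcomplex spanned by homogeneous elements. If $K$ is negligible then $C\to C/K$ is a quasi-isomorphism on every $F_j$, and if $C/K$ is negligible then so is $K\to C$. In either case we get an isomorphism on homology that preserves $\q$.

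Let $B$ be the disk of the move, and $Y$ the part of the diagrams outside $B$. For a crossingless tangle $T$ in $B$, write $\br T$ for the complex of $T\cup Y$, without the shifts by $n_\pm$. Write $\{k\}$ for raising the quantum grading by $k$. Up to an overall shift, $C(D)$ is the sum of the complexes $\br{T_u}\{|u|\}$ over the resolutions $u$ of the crossings in $B$. These are joined by the part $\partial$ of the differential that comes from those crossings.

Take $D$ to be the side containing the kink, bigon or triangle. Exactly one local resolution $w$ contains a small circle; say $T_w=T\sqcup Z$. We may assume that $|w|\leq1$. For the first two moves this always holds. The third move has two unoriented forms, the braid relation and its inverse, and each follows from the other by second moves. We use the form with negative braid letters, which has $|w|=1$. Now make the following reductions, in order.
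\begin{enumerate}
\item[(a)] If $|w|=1$, pass to the subcomplex obtained by omitting the vertex $0\cdots0$ and replacing $\br{T\sqcup Z}$ by $\iota\br T$. The quotient is the cone of $\epsilon\sigma$, which is negligible by \eqref{eq:cancel}.
\item[(b)] If $w$ has a zero entry, divide by the subcomplex $\iota\br T\oplus\partial\iota\br T$. It is negligible because each component of $\partial\iota$ is $\pm\id$, by \eqref{eq:cancel}.
\end{enumerate}

\emph{First and second moves.} For a positive kink, $w=0$ and what remains is $\br T\{-1\}$. For a negative kink, $w=1$ and what remains is $\br T\{2\}$. For the second move, with $w=10$, what remains is $\br{T_{01}}\{1\}$. In each case this is the complex of $D'$. The shifts are cancelled by the contributions of $B$ to $n_+-2n_-$, which are $1$, $-2$ and $-1$ respectively. The homological shifts are likewise cancelled by $n_-$.

\begin{figure}[ht]
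\begin{tikzpicture}
\draw[dashed] (0,0) circle (1.5);
\draw[thick] (120:1.5) to[bend left=22] (-60:1.5);
\draw[thick] (60:1.5) to[bend right=22] (240:1.5);
\draw[thick] (0:1.5) to[bend left=22] (180:1.5);
\foreach \i/\a in {1/120,2/60,3/0,4/-60,5/240,6/180} \node at (\a:1.75) {$\i$};
\node at (90:1.05) {$c_1$};
\node at (-30:1.05) {$c_2$};
\node at (210:1.05) {$c_3$};
\end{tikzpicture}
\caption{The projection of one side of the third move. The small circle appears in the resolution $100$.}
\label{fig:R3}
\end{figure}

\emph{Third move.} Label the ends and the crossings as in Figure~\ref{fig:R3}, so that $w=100$. Describing a crossingless tangle by the pairs of ends that it joins, we have
\begin{gather*}
T_{000}=T_{110}=T_{101}=P=\{12,34,56\},\qquad T_{100}=P\sqcup Z,\qquad T_{011}=Q=\{23,45,61\},\\
T_{010}=E=\{23,56,14\},\qquad T_{001}=E'=\{34,61,25\},\qquad T_{111}=G=\{12,45,36\}.
\end{gather*}
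At $c_1$, mark the arc leading to the end $2$. At $c_2$ and $c_3$, mark the outer arcs $34$ and $56$. Then $\partial\iota\br P$ is the diagonal in $\br{T_{110}}\oplus\br{T_{101}}$, and we identify the quotient with $\br P$ by $(z,z')\mapsto z-z'$. After (a) and (b) we are left with
\[ \bigl(\br E\oplus\br{E'}\bigr)\{1\}\longrightarrow\bigl(\br P\oplus\br Q\bigr)\{2\}\longrightarrow\br G\{3\}. \]
Each of the six components is a saddle map. The saddle is determined up to isotopy by its source and target, and it is marked on the following strand of the source:
\[
\begin{array}{cc|cc|cc}
E\to P&E\to Q&E'\to P&E'\to Q&P\to G&Q\to G\\ \hline
23&56&61&34&56&23
\end{array}
\]
The component $E'\to P$ first appears with the marking $25$ and a minus sign; we have absorbed the sign by changing the marking.

Rotate $B$ by a half turn, $i\mapsto i+3$, keeping $Y$ fixed. This preserves $E$, $E'$ and $G$, exchanges $P$ with $Q$, and carries the table to itself. It also carries the tangle of $D$ to that of $D'$. So, with the rotated markings, $C(D')$ reduces to the very same complex. The two diagrams have the same $n_\pm$.

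\emph{Generators.} Every complex above splits according to the directions of the edges of $Y$, and every map we used respects this splitting. The tangles of $D$ and $D'$ in $B$ have no closed components, so an orientation $o$ of the link is determined by its restriction to $Y$. By Proposition~\ref{prop:Lee}, the summand of the homology indexed by $o|_Y$ is the line spanned by $[\s_o]$, for both $D$ and $D'$. Our isomorphism therefore matches these lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lee}]
Combine Propositions~\ref{prop:same}, \ref{prop:Lee} and \ref{prop:R}.
\end{proof}

Proposition~\ref{prop:R} and Lemma~\ref{lem:s} also show that $s(D)$ depends only on the oriented link.

\section{Cobordisms}\label{sec:cob}

\begin{lemma}\label{lem:elem}
Let $S$ be an oriented elementary cobordism from $D$ to $D'$. There is a linear map $\phi_S\colon\LH^*(D)\to\LH^*(D')$ with the following properties.
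\begin{enumerate}
\item For all $z$, we have $\q(\phi_Sz)\geq\q(z)+\chi(S)$.
\item Let $o$ and $o'$ be any orientations of $D$ and $D'$. The coefficient of $[\s_{o'}]$ in $\phi_S[\s_o]$ is nonzero exactly when some orientation of $S$ induces $o$ and $o'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Reidemeister move, use Proposition~\ref{prop:R}; isotopies are immediate. For a birth, a death or a saddle, apply $\iota$, $\epsilon$ or $\sigma$ to every resolution. These maps anticommute with $d$, the last by Lemma~\ref{lem:anti}. The numbers $n_\pm$ do not change, and the maps raise degrees by at least $1$, $1$ and $-1$ respectively. This gives (1).

Property (2) holds already on chains. A birth sends $\s_o$ to $\pm\s_{o'}\pm\s_{o''}$, where $o'$ and $o''$ are the two extensions of $o$. A death sends $\s_o$ to $\pm\frac12\s_{o'}$, where $o'$ is the restriction of $o$. A saddle sends $\s_o$ to $\pm\s_{o'}$ if $o$ is compatible with it and induces $o'$, and to zero if $o$ is not compatible.
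\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invariance was shown in Section~\ref{sec:s}. Let $o_0$ and $o_1$ be the orientations of $L_0$ and $L_1$. Cut $\Sigma$ into elementary cobordisms, and let $\phi$ be the composite of the maps of Lemma~\ref{lem:elem}. By (1), it raises $\q$ by at least $\chi(\Sigma)$.

Expand $\phi[\s_{o_0}]$ using the Lee basis at each stage. By (2), there is one nonzero term for each way of orienting the successive links, starting from $o_0$, that extends over all the elementary pieces. Such a choice gives an orientation of $\Sigma$ inducing $o_0$. Since each component of $\Sigma$ meets $L_0$, the given orientation is the only one of this kind. Hence $\phi[\s_{o_0}]$ is a nonzero multiple of $[\s_{o_1}]$, and
\[ \q([\s_{o_1}])\geq\q([\s_{o_0}])+\chi(\Sigma). \]
By Lemma~\ref{lem:s}, this is the desired inequality.
\end{proof}

The slice genus bound of \cite{MW} follows as it does there.

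\begin{corollary}
Suppose that a connected oriented cobordism of genus $g$ joins a knot $K\subset\RP^3$ to a knot $U$ with a crossingless diagram. Then $|s(K)|\leq2g$.
\end{corollary}

\begin{proof}
For $U$ the differential vanishes and $\delta_o=\frac12(1+x)$, so $\q([\s_o])=-1$ and $s(U)=0$. Apply Theorem~\ref{thm:main} to the cobordism read in each direction.
\end{proof}

\begin{remark}
The surface $\RP^2$ entered only through the existence of diagrams and the comparison with \cite{MW}, and the only number we inverted was $2$. The same proofs therefore apply to links in any $I$-bundle over a surface with oriented total space, over any field of characteristic other than $2$; compare \cite{DKK,Du}.
\end{remark}

\end{document}
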